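\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Bx}{\operatorname{Box}}

\begin{document}

\title{Large gaps in dilates of sets of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $C$ there is a $c>0$ such that any sufficiently large $A\subset\F_p$ with $|A|\le p^c$ has a dilate containing a gap of size at least $Cp/|A|$.
\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$ and a nonempty $A\subset\F_p$, write $g(A)$ for the length of the longest run of consecutive residues that misses $A$. Put $d\cdot A=\{da:a\in A\}$ and
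$$L(A)=\frac{|A|}{p}\max_{d\in\F_p^\times}g(d\cdot A).$$
Averaging gives $L(A)\ge 1-|A|/p$. Shakan \cite{Sh} used R\'edei's polynomial method to prove $L(A)\ge 2(1-|A|/p)$ for $|A|>1$. Green \cite{Gr} asked whether $2$ can be replaced by an arbitrarily large constant, in particular when $|A|\sim\sqrt p$. As noted in \cite{Sh}, the box principle does better than $2$ when $|A|\le\frac1{100}\log p$, and so does Szemer\'edi's theorem \cite{Sz} when $A$ has positive density. We know of no published improvement of the constant between these extremes. Here we obtain any constant for sets of size up to a power of $p$.

\begin{thm}\label{main}
For every $C>0$ there are $c>0$ and $n_0$ with the following property. If $p$ is prime, $A\subset\F_p$ and $n_0\le|A|\le p^c$, then
$$\max_{d\in\F_p^\times}g(d\cdot A)\ge \frac{Cp}{|A|}.$$
Equivalently, $L(A)\to\infty$ whenever $|A|\to\infty$ and $|A|=p^{o(1)}$.
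\end{thm}

Some lower bound on $|A|$ is needed, since $L(A)\le|A|$. The exponent $c$ depends on $C$ and we do not compute it. In particular, the case $|A|\sim\sqrt p$ remains open.

We choose the dilate at random from a carefully weighted distribution, and sieve. The obstacle is linear relations in $A$ with small coefficients. Proposition~\ref{rel} shows that these are negligible unless a positive proportion of $A$ lies in the rational span of boundedly many elements. We send those elements close to fractions with a random prime denominator slightly below $|A|$. This compresses the most structured points of $A$ into a few positions, and the others behave like a Poisson process.

Several ingredients are borrowed. Growing a subspace along relations is familiar from rank bounds for Sylvester--Gallai configurations \cite{SS}. The closure of good dilation factors under field operations is used as in \cite{BKT}, and our bound for a long sum of dilates follows the idea of Bukh \cite{Bu}. Averaging over fractions with prime denominator goes back at least to Kaufman \cite{Ka}. Lemma~\ref{sieve} is a variant of Brun's pure sieve.

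\section{Short relations}

Suppose Theorem~\ref{main} fails for some $C$. For the rest of the paper we fix a sequence of pairs $(p,A)$ with
$$n:=|A|\to\infty,\qquad \log p/\log n\to\infty,\qquad L(A)<C.$$
A \emph{constant} is a quantity that does not vary along the sequence. All statements are for large $n$, and we pass to subsequences freely. Rationals with numerator and denominator of size $n^{O(1)}$ are also read as elements of $\F_p$.

A tuple in $\F_p$ is \emph{$Y$-independent} if it satisfies no nontrivial linear relation with integer coefficients of absolute value at most $Y$. For $s\in\F_p^r$ let
\begin{align*}
\Bx(Y)&=\{u\cdot s: u\in\Z^r,\ \|u\|_\infty\le Y\},\\
\spn_Y(s)&=\{a\in\F_p:\xi a\in\Bx(Y)\text{ for some integer }1\le\xi\le Y\}.
\end{align*}
A \emph{flat} is a set $\spn_{n^B}(s)$ with $r$ and $B$ constant. We call $A'\subset A$ \emph{$\beta$-diffuse} if, for any constants $r,B$ and all large $n$, every such flat contains at most $\beta n$ points of $A'$. We use the following observation repeatedly.

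\begin{itemize}
\item[$(*)$] Suppose every flat contains at most $Y$ points of $E\subset A$, and let $\Phi$ be a flat and $j,B$ be constants. Then at most $jYn^{j-1}$ tuples $z\in E^j$ have a nontrivial integer combination in $\Phi$ with coefficients of absolute value at most $n^B$.
\end{itemize}
Indeed, some $z_i$ then lies in a flat determined by $\Phi$ and the other entries.

We need three standard tools.

\begin{itemize}
\item[(T1)] \cite[Corollary 6.20]{TV} Let a bipartite graph have parts of size at most $n$ and at least $n^2/K$ edges, where $K\ge2$. Then the parts have subsets $X,Y$ of size at least $K^{-O(1)}n$ such that each pair in $X\times Y$ is joined by at least $K^{-O(1)}n^2$ paths of length three.
\item[(T2)] \cite{Ru} For nonempty sets in $\F_p$ we have $|X\pm Z||Y|\le|X+Y||Y+Z|$. If $|X+Y_i|\le K|X|$ for $1\le i\le h$, then $|Y_1+\dots+Y_h|\le K^h|X|$.
\item[(T3)] \cite{GR} If $X\subset\F_p$, $|X+X|\le K|X|$ and $p/|X|$ is large in terms of $K$, then $X$ lies in a generalized arithmetic progression of dimension $O_K(1)$ and size $O_K(|X|)$.
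\end{itemize}
Suppose in (T1) that the parts lie in $\F_p$, that $\rho\ne0$, and that $x+\rho y$ takes at most $n$ values on the edges. Then $|X+\rho Y|\le K^{O(1)}n$, because $x+\rho y=(x+\rho y')-(x'+\rho y')+(x'+\rho y)$. The sets $X,Y$ do not depend on $\rho$.

For $a\in\F_p^k$, let $H(a)$ be the least value of $\|\xi\|_\infty$ over integer vectors $\xi$ with
$$\textstyle\sum_i\xi_ia_i=0,\qquad\sum_i\xi_i=0,\qquad 0<|\xi_i|\le n^2\ \text{ for all }i.$$
If there is no such vector, put $H(a)=\infty$.

\begin{prop}\label{rel}
Let $k\ge3$ and $\varepsilon>0$. There is a $\beta=\beta(k,\varepsilon)>0$ such that, if $A'\subset A\setminus\{0\}$ is $\beta$-diffuse, there are sets $X(v)\subset A'$, for $v\in(A')^{k-2}$, with
$$\sum_v\Bigg(|X(v)|+\sum_{\substack{f,w\in A'\setminus X(v)\\ f\ne w}}\frac1{H(f,w,v)}\Bigg)\le2\varepsilon n^{k-1}.$$
\end{prop}

\begin{proof}
For each $v$, choose weights $m(f,w,v)=m(w,f,v)$, for distinct $f,w\in A'$, of maximal total subject to
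\begin{equation}\label{cap}
0\le m(f,w,v)\le\frac1{H(f,w,v)},\qquad\sum_wm(f,w,v)\le1.
\end{equation}
Let $X(v)$ be the set of $f$ for which the last sum equals $1$. By maximality, $m=1/H$ on pairs outside $X(v)$. So it suffices to derive a contradiction from $\sum m\ge\varepsilon n^{k-1}$.

Call $(f,w,v)$ a \emph{relation} if $m(f,w,v)>0$. It has \emph{mass} $m(f,w,v)$, \emph{height} $H(f,w,v)$ and \emph{reverse} $(w,f,v)$. Fix for each relation a vector $(\xi_f,\xi_w,\xi_1,\dots,\xi_{k-2})$ attaining its height, and call this its \emph{label}. We take $R$ large in terms of $k$, then a power of two $H_0$ large in terms of $k,\varepsilon,R$, and finally $\beta$ small. Exponents written $O(\cdot)$ in this proof depend only on $k$.

\smallskip\noindent\emph{Step 1: choosing a scale.}
Suppose that the relations of height below $H_0$ have mass at least $\varepsilon n^{k-1}/2$. Then $\gg n^{k-1}$ of them share a label, with implied constants depending only on $k,\varepsilon,H_0$. Fixing $v_2,\dots,v_{k-2}$, we get $\gg n^2$ pairs $(f,v_1)$ on which $f+(\xi_1/\xi_f)v_1$ takes at most $n$ values. By (T1) and (T2), some $X\subset A'$ has $|X|\gg n$ and $|X+X|\ll n$. By (T3), $X$ lies in a flat, which is impossible for small $\beta$. Hence the relations of height at least $H_0$ have mass at least $\varepsilon n^{k-1}/2$.

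Put $\varepsilon'=\varepsilon/8k$. Let $H$ be a power of two and let $i$ be one of the $k-1$ positions in $(f,v)$. Call $u\in A'$ \emph{$(i,H)$-active} if the relations of height at least $H$ with $u$ in position $i$ have mass at least $\varepsilon'n^{k-2}$. For every $H$, delete each relation of height in $[H,2H)$ that has, in some position $i$, an entry which is not $(i,H)$-active. Delete its reverse too. Each pair $(u,i)$ is responsible for mass at most $2\varepsilon'n^{k-2}$, so we lose at most $\varepsilon n^{k-1}/4$.

As $H_0$ is large, there is a power of two $H\in[H_0,n^2]$ for which the surviving relations of height in $[H,2H)$ have mass at least $4H^{-1/4}n^{k-1}$. Keep only these. Whenever the relations with a given first entry have mass below $H^{-1/4}n^{k-2}$, delete them and their reverses. This leaves a family $\mathcal R$, closed under reversal, of mass at least $2H^{-1/4}n^{k-1}$. Let $\Omega$ be its set of first entries. Each point of $\Omega$ is the first entry of members of $\mathcal R$ of total mass at least $H^{-1/4}n^{k-2}$. Let $E$ be the set of all entries of members of $\mathcal R$. Every point of $E$ is $(i,H)$-active for some $i$.

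\smallskip\noindent\emph{Step 2: every flat contains at most $kn/\sqrt H$ points of $E$.}
Otherwise, for some $i$, a flat contains a set $F$ of at least $n/\sqrt H$ points that are $(i,H)$-active. For $z\in(A')^{k-2}$, consider all the original relations of height at least $H$ in which $(f,v)$ has a point of $F$ in position $i$ and $z$ in the other positions. Their mass is at most $|F|$ by \eqref{cap}, and its sum over $z$ is at least $\varepsilon'|F|n^{k-2}$. So it is at least $\varepsilon'|F|/2$ for at least $\varepsilon'n^{k-2}/2$ tuples $z$.

For such a $z$ there are at least $\varepsilon'|F|H/2>n$ of these relations, so two of them have the same $w$. Thus
$$w=\alpha u+c\cdot z=\alpha'u'+c'\cdot z$$
with distinct $u,u'\in F$. In each expression the coefficients are nonzero rationals with sum $1$. If $c=c'$ then $\alpha=\alpha'$ and $u=u'$, which is false. So a nontrivial combination of $z$, with coefficients $n^{O(1)}$, lies in a fixed flat. By $(*)$ at most $k\beta n^{k-2}$ tuples $z$ have this property, a contradiction for small $\beta$.

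\smallskip\noindent\emph{Step 3: a small sum of dilates.}
By \eqref{cap}, at least $H^{-1/4}n^{k-1}$ tuples $(f,v)$ carry mass at least $H^{-1/4}$ in $\mathcal R$. Each of them therefore lies in at least $H^{3/4}$ members of $\mathcal R$. Given $(f,v)$, the ratios $\xi_j/\xi_f$ determine $w$, because the entries of a label sum to zero. So for some $j$ the ratio $\xi_j/\xi_f$ takes at least $H^{3/(4k)}$ values. Their absolute values lie in $[1/2H,2H]$, so two of them, $\rho\neq\rho'$, satisfy $|\rho/\rho'-1|\le H^{-1/(2k)}$.

Pigeonhole on $j$, on the two labels, and on the entries of $v$ other than $v_j$. We obtain $H^{-O(1)}n^2$ pairs $(f,y)\in\Omega\times A'$ on which each of $f+\rho y$ and $f+\rho'y$ takes at most $n$ values. By (T1) there are $X\subset\Omega$ and $Y\subset A'$ with
$$|X|,|Y|\ge H^{-O(1)}n,\qquad|X+\rho Y|,\ |X+\rho'Y|\le H^{O(1)}n.$$
By (T2), the bound $|X+\nu X|\le H^{O(1)}n$ holds for $\nu=\pm1$ and for $\nu=\rho/\rho'$. Again by (T2), it is preserved by boundedly many sums, products and inversions of such $\nu$. It therefore holds for
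$$\mu=(\rho/\rho'-1)^{-10k}.$$
This rational has $|\mu|\ge H^5$, and its numerator and denominator are $H^{O(1)}$.

Let $S_0=\{0\}$ and $S_J=X+\mu X+\dots+\mu^{J-1}X$. Since $S_{J+1}=(X+\mu X)+\mu^2S_{J-1}$, (T2) gives
$$|S_{J+1}|\le\frac{|X+\mu X+\mu X|\,|\mu X+\mu^2S_{J-1}|}{|X|}\le H^{O(1)}|S_J|.$$
Fix $J=\lceil\log n/\log H\rceil$, so that $n\le H^J\le n^3$. Then
\begin{equation}\label{upper}
|S_J|\le H^{O(J)}.
\end{equation}

\smallskip\noindent\emph{Step 4: a lower bound for $|S_J|$.}
Let $B$ be a large constant in terms of $k$ and $R$. A \emph{path} consists of points $f_0,\dots,f_R$ and tuples $v^1,\dots,v^R$ such that $(f_{i-1},f_i,v^i)\in\mathcal R$ for all $i$, $f_R\in X$, and $(f_R,v^1,\dots,v^R)$ is $n^B$-independent.

We build paths backwards from $f_R$. By Step 2 and $(*)$, at each stage at most $k^2H^{-1/2}n^{k-2}$ choices of $v^i$ violate independence, and each carries mass at most $1$. The remaining choices of $(f_{i-1},v^i)$ have mass at least $\frac12H^{-1/4}n^{k-2}$, so there are at least $\frac12H^{3/4}n^{k-2}$ of them. Hence some tuple $(f_0,v^1,\dots,v^R)$ is shared by at least $H^{-O(1)}(H^{3/4}/2)^R$ paths.

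Along such a path the labels give $f_i=\alpha_if_{i-1}+c_i\cdot v^i$, where $\alpha_i$ and the entries of $c_i$ sum to $1$. In particular $c_1,\dots,c_R$ determine the path. With $\Pi_i=\alpha_{i+1}\cdots\alpha_R$,
\begin{equation}\label{end}
f_R=\Pi_0f_0+\sum_{i=1}^R\Pi_i\,c_i\cdot v^i.
\end{equation}
Solving for $f_0$ shows that $(f_0,v^1,\dots,v^R)$ is $n^{B-O(R)}$-independent. Each $|\Pi_i|$ lies in $[(2H)^{-R},(2H)^R]$. So there are numbers $P_i$ and a set of at least $H^{R/2-O(1)}$ of these paths on which $P_i\le|\Pi_i|\le2P_i$ for $1\le i\le R$.

To a sequence of $J$ paths from this set, with endpoints $f_R^{(j)}$, associate $\sum_{j<J}\mu^jf_R^{(j)}\in S_J$. We claim that this map is injective. Suppose that two different sequences give the same sum. Substitute \eqref{end} and clear denominators. The result is a relation on $(f_0,v^1,\dots,v^R)$ with coefficients $n^{O(R)}$, so all its coefficients vanish.

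Let $j$ be the largest index at which the sequences differ. Let $i$ be the largest index at which their $j$th paths have different $c_i$. These two paths have the same $\Pi_i$, and some entry of $c_i$ differs by at least $(2H)^{-2}$. Consider the coefficient of the corresponding entry of $v^i$, before clearing denominators. Index $j$ contributes at least $|\mu|^jP_i/4H^2$ in absolute value, larger indices contribute nothing, and smaller ones contribute at most $16HP_i|\mu|^{j-1}$ in total. As $|\mu|\ge H^5$, this coefficient is nonzero, which proves the claim.

Thus $|S_J|\ge H^{(R/2-O(1))J}$. This contradicts \eqref{upper} when $R$ is large.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with the sieve. Let $\G$ be a family of subsets of a finite ordered set that contains the empty set and all singletons and is closed under taking subsets. Let $\partial\G$ consist of the sets $U\notin\G$ such that $U\setminus\{u\}$ and $U\setminus\{u'\}$ both lie in $\G$, where $u,u'$ are the two largest elements of $U$.

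\begin{lem}\label{sieve}
For every subset $S$ of the ground set,
$$\Big|1_{S=\emptyset}-\sum_{T\in\G,\ T\subset S}(-1)^{|T|}\Big|\le\#\{U\in\partial\G:U\subset S\}.$$
\end{lem}

\begin{proof}
We may assume $S\ne\emptyset$. The sets $T$ in the sum form a tree, in which the children of $T$ are the sets $T\cup\{u\}$ of the sum with $u$ larger than every element of $T$. The root is not a leaf. The last child of any node is a leaf, as $\G$ is closed under subsets. Cancel each non-leaf against its last child. Each remaining node is a leaf $T\cup\{u\}$ with a later sibling $T\cup\{u'\}$. Then $T\cup\{u,u'\}$ lies in $\partial\G$ and determines that leaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\lambda=2C+2$ and $\delta=\lambda/n$. Given $d\in\F_p$ and $t\in\mathbb R/\Z$, say that $a$ is a \emph{hit} if $\|da/p-t\|\le\delta/4$. We find $d\ne0$ and $t$ for which $A$ contains no hit. Then $g(d\cdot A)\ge\delta p/2-1\ge Cp/n$, contradicting $L(A)<C$.

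Write $e(x)=e^{2\pi ix}$ and let $F_N(x)=\sum_{|u|<N}(1-|u|/N)e(ux)$ be the Fej\'er kernel. Let $\phi=1_{[-\delta/2,\delta/2]}*F_{Mn}$, where the integer constant $M$ is so large that $\phi\ge1-e^{-\lambda}/10$ on $[-\delta/4,\delta/4]$. Then $0\le\phi\le1$, $|\widehat\phi|\le\widehat\phi(0)=\delta$, and $\widehat\phi(\xi)=0$ for $|\xi|\ge Mn$. Choose $k\ge3$ so that
$$\kappa:=\frac{\lambda^{k+1}}{(k+1)!}\le\frac{e^{-2\lambda}}{40}.$$
Let $\varepsilon>0$ be small in terms of $\lambda,M,k$. The constant in $O(\varepsilon)$ will depend only on these three, while other implied constants may depend on any constant we fix. Take $\beta\le\varepsilon$ small enough for Proposition~\ref{rel} with tuples of each length $3,\dots,k+1$. Put $\Lambda=7k+14$ and $\eta_*=\Lambda^{-\lceil1/\varepsilon\rceil-1}$.

\smallskip\noindent\emph{Step 1: the structured part.}
Let $\sigma$ be the supremum of $\lim|A\cap\Phi|/n$ over all subsequences and flats $\Phi$ for which the limit exists. Choose a subsequence and a flat $\Phi=\spn_{n^B}(s)$, $s\in\F_p^r$, for which the limit exceeds $\sigma-\beta/2$. Two flats lie in a common flat, so $A\setminus\Phi$ is $\beta$-diffuse. If $s$ satisfies a relation with coefficients $n^{O(1)}$ along a subsequence, we drop an entry of $s$ and enlarge $B$. We may thus assume that $s$ is $n^{B'}$-independent for every constant $B'$.

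Put $A_0=A\cap\Phi$. We identify each $a\in A_0$ with its coordinate vector in $\Q^r$ with respect to $s$. For $y\in\Q^r$ let $o(y)$ be its order in $\Q^r/\Z^r$. Let $G=n^{\eta_*/(r+2)}$, and call $a,a'\in A_0$ \emph{adjacent} if $\gcd(o(a),o(a'))>G^{1/k}$.

We may arrange that there are at most $\varepsilon^2n^2$ adjacent pairs. For a prime power $\ell^j$ with $j\ge 1$, let $\pi(\ell^j)$ be the number of $a\in A_0$ with $\ell^j\mid o(a)$, divided by $n$. Then $\sum\pi(\ell^j)\log\ell\le B\log n$. Given a constant $\zeta>0$, let $Q$ be the product of $\ell$ over all $\ell^j$ with $\pi(\ell^j)>\zeta$, so that $Q\le n^{B/\zeta}$. Replacing $s$ by $s/Q$ replaces $o(a)$ by $o(a)/\gcd(o(a),Q)$. Afterwards every $\pi(\ell^j)$ is at most $\zeta$, and so
$$\sum_{a,a'\in A_0}\log\gcd(o(a),o(a'))=n^2\sum\pi(\ell^j)^2\log\ell\le\zeta Bn^2\log n.$$
A small enough $\zeta$ gives the claim. We keep the set $A_0$, and enlarge $B$ so that $o(a),\|a\|_\infty\le n^B$ for $a\in A_0$. From now on $\Bx$ refers to this $s$.

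\smallskip\noindent\emph{Step 2: heavy and light points.}
Call $a\in A$ \emph{$(\eta,b)$-heavy} if there is an integer $1\le\xi\le n^\eta$ such that $\xi(a-a')\in\Bx(n^b)$ for at least $n^{1-\eta}$ points $a'\in A$. Along a subsequence, the proportion of such points tends to a limit $h(\eta,b)$ for all $\eta=\Lambda^{-j}$ and all positive integers $j,b$. This limit is nondecreasing in $\eta$ and $b$. Put $h(\eta)=\sup_bh(\eta,b)$. By pigeonholing, there is an $\eta\in[\eta_*,\Lambda^{-2}]$ with $h(\Lambda\eta)\le h(\eta)+\varepsilon$. Fix $b$ with $h(\eta,b)\ge h(\eta)-\varepsilon$. Let $N=n^{B_1}$, where the integer constant $B_1$ is large in terms of $B,b,k$.

Call a point \emph{heavy} if it is $(\eta,b)$-heavy, and \emph{light} if it is not $(\Lambda\eta,B_1+1)$-heavy. Only $O(\varepsilon n)$ points are neither. For light $a$ and $1\le|\xi|\le n^{\Lambda\eta}$,
\begin{equation}\label{light}
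\#\{a'\in A:\xi(a-a')\in\Bx(nN)\}<n^{1-\Lambda\eta}.
\end{equation}
In particular, at most $n^{1+10\eta-\Lambda\eta}$ light points $a\in A_0$ have $o(a)\le n^{10\eta}$.

Let $A_1$ be the set of light $a\in A_0$ that have $o(a)>n^{10\eta}$ and are adjacent to at most $\varepsilon n$ points. Let $A_2$ be the set of light points outside $A_0\cup\spn_{N^2}(s)$. Then $A_2$ is $\beta$-diffuse, and all but $O(\varepsilon n)$ points of $A$ are heavy or lie in $A_1\cup A_2$.

\smallskip\noindent\emph{Step 3: the random dilate.}
Choose uniformly a prime $D\in[n^{1-5\eta},2n^{1-5\eta}]$, then $\theta\in(D^{-1}\Z/\Z)^r$, and independently $t\in\mathbb R/\Z$. Write $\omega=(D,\theta,t)$. Given $\omega$, choose $d\in\F_p$ with probability
$$\frac1p\prod_{i=1}^rF_N(ds_i/p-\theta_i).$$
By the independence of $s$, these probabilities sum to $1$, and
\begin{equation}\label{four}
\E\big(e(dy/p)\mid\omega\big)=\begin{cases}e(u\cdot\theta)\prod_i(1-|u_i|/N)&\text{if }y=u\cdot s,\ \|u\|_\infty<N,\\0&\text{otherwise.}\end{cases}
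\end{equation}
Also $\P(d=0)\le N^r/p\to0$. A nonzero $u\in\Z^r$ with entries $n^{O(1)}$ is divisible by only $O(1)$ of the possible primes $D$. Hence, for such $u$ and any $Y>0$,
\begin{equation}\label{div}
\E\,\#\{j\in\Z:0<|j|\le Y,\ D\mid ju\}\le Yn^{6\eta-1}.
\end{equation}

We claim that the probability that some heavy point is a hit tends to $0$. For each heavy $a$, fix the integer $\xi_a$ and the set of at least $n^{1-\eta}$ points $a'$ from the definition. Choose a maximal collection of heavy points $a_j$ for which these sets are disjoint. It has at most $n^\eta$ members, and each heavy $a$ satisfies $\xi_a\xi_{a_j}(a-a_j)\in\Bx(2n^{b+\eta})$ for some $j$.

By \eqref{four}, $\E\cos2\pi(ds_i/p-\theta_i)=1-1/N$. So with probability tending to $1$ we have $\|ds_i/p-\theta_i\|\le N^{-1/3}$ for all $i$. In that case $d(a-a_j)/p$ is within $O(n^{-2})$ of a multiple of $1/(D\xi_a\xi_{a_j})$. The numbers $da/p$ with $a$ heavy then lie within $O(n^{-2})$ of a set of $O(Dn^{4\eta})=O(n^{1-\eta})$ points. This set depends only on $D$ and $d$, and $t$ is independent of $(D,\theta,d)$. The claim follows.

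Any given point is a hit with probability $\delta/2$. Now let $S\subset A_1\cup A_2$ contain each $a$ with probability $\phi(da/p-t)$, independently given $\omega$ and $d$. If $A_1\cup A_2$ contains a hit, then $S$ is empty with conditional probability at most $e^{-\lambda}/10$. Therefore
\begin{equation}\label{goal}
\P(d\ne0\text{ and $A$ contains no hit})\ge\P(S=\emptyset)-e^{-\lambda}/10-O(\varepsilon).
\end{equation}

\smallskip\noindent\emph{Step 4: the sieve.}
Order $A_1$ and $A_2$ arbitrarily. Let $\G_1$ consist of the subsets of $A_1$ of size at most $k$ in which no two points are adjacent. Apply Proposition~\ref{rel} to $A_2$. This gives a set $X(V)$ for each $V\subset A_2$ with $1\le|V|\le k-1$, where we list $V$ in increasing order. Let $\G_2$ consist of the sets $T\subset A_2$ of size at most $k$ such that
\begin{itemize}
\item[(i)] no nontrivial integer combination of $T$ with coefficients of absolute value at most $N^2$ lies in $\Bx(N^2)$;
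\item[(ii)] whenever $\emptyset\ne V\subset T$ and $f\in T$ is larger than every element of $V$, we have $f\notin X(V)$.
\end{itemize}
Lemma~\ref{sieve} applies to both families. By $(*)$ and Proposition~\ref{rel}, for $j\le k$ only $O(\varepsilon n^j)$ subsets of $A_2$ of size $j$ lie outside $\G_2$. Put
$$P_i=\sum_{T\in\G_i,\ T\subset S}(-1)^{|T|},\qquad R_i=\#\{U\in\partial\G_i:U\subset S\},$$
and $I=\#\{T\in\G_2:T\subset S\}$. Since $|P_2|\le I$, Lemma~\ref{sieve} gives
\begin{equation}\label{pointwise}
1_{S=\emptyset}\ge1_{S\cap A_1=\emptyset}P_2-R_2\ge P_1P_2-R_1I-R_2.
\end{equation}

\smallskip\noindent\emph{Step 5: the term $R_2$.}
Let $U\in\partial\G_2$ have largest elements $f<w$. Consider the pairs $(\xi,u)\in\Z^U\times\Z^r$ with
$$\|\xi\|_\infty<Mn,\qquad\|u\|_\infty<N,\qquad\sum_{a\in U}\xi_a=0,\qquad\sum_{a\in U}\xi_aa=u\cdot s.$$
Expand $\phi$, apply \eqref{four}, and average over $t$ and $\theta$. We find that $\P(U\subset S)$ is at most $\delta^{|U|}$ times the expected number of these pairs with $D\mid u$. The zero pair contributes $\sum_U\delta^{|U|}\le\kappa+O(\varepsilon)$ to $\E R_2$.

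Both $U\setminus\{f\}$ and $U\setminus\{w\}$ satisfy (i). Hence every nonzero pair has $\xi_f\xi_w\ne0$, and eliminating $w$ shows that any two pairs are proportional. So the nonzero pairs, if there are any, are integer multiples of one primitive pair $(\xi^U,u^U)$. Put $H_U=\|\xi^U\|_\infty$.

Suppose $u^U=0$. The support of $\xi^U$ is $\{f,w\}\cup V$, where $V\ne\emptyset$ because $f\neq w$. There are at most $2Mn/H(f,w,V)$ nonzero pairs, and $f,w\notin X(V)$ by (ii). Write $i=|V|+2$ and $j=|U|$. By Proposition~\ref{rel}, these sets $U$ contribute at most
$$\sum_{3\le i\le j\le k+1}\delta^j\cdot n^{j-i}\cdot2Mn\cdot2\varepsilon n^{i-1}=O(\varepsilon).$$

Suppose $u^U\ne0$. By \eqref{div}, the expected number of nonzero pairs with $D\mid u$ is at most $Mn^{6\eta}/H_U$. Fix $U\setminus\{w\}$. There are $O(n^{7(k+1)\eta})$ possible vectors $\xi^U$ with $H_U\le n^{7\eta}$. If $w$ and $w'$ give the same vector, then $\xi^U_w(w-w')\in\Bx(2N)$. So by \eqref{light} each vector arises from fewer than $n^{1-\Lambda\eta}$ points $w$. As $\Lambda=7k+14$, we get $\sum_w1/H_U\ll n^{1-7\eta}$, and these sets $U$ contribute $O(n^{-\eta})$. Altogether,
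\begin{equation}\label{R2}
\E R_2\le\kappa+O(\varepsilon).
\end{equation}

\smallskip\noindent\emph{Step 6: a model for $A_1$.}
Given $D$, let $x:\Q^r\to\mathbb R/\Z$ be a Haar-random homomorphism vanishing on $D\Z^r$, independent of $t$. Its values on the standard basis are uniform in $(D^{-1}\Z/\Z)^r$, and we take them to be $\theta$. For $a\in A_1$ put $\phi_a=\phi(x(a)-t)$, and write $\phi_U=\prod_{a\in U}\phi_a$.

For $q\ge1$, let $\mathcal F_q$ be the $\sigma$-algebra generated by $D$, $t$ and the restriction of $x$ to $q^{-1}\Z^r$. Conditioning on $\mathcal F_1$ is conditioning on $\omega$, and given $\omega$ there are $q^r$ equally likely atoms of $\mathcal F_q$. The conditional expectation $\E(e(x(y))\mid\mathcal F_q)$ equals $e(x(y))$ if $y\in q^{-1}\Z^r$, and is zero otherwise.

For $U\subset A_1$ with $|U|\le k+1$ and $T\in\G_2$, we claim that
\begin{equation}\label{transfer}
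\P(U\cup T\subset S\mid\omega)=\delta^{|T|}\,\E(\phi_U\mid\omega)+O(n^{-2k-2}).
\end{equation}
Expand $\phi$ and apply \eqref{four} to $y=\sum_{a\in U\cup T}\xi_aa$. The absolute values of the coefficients in this expansion have sum $O(1)$. If some $\xi_a$ with $a\in T$ is nonzero, then $y\notin\Bx(N)$; otherwise clearing the denominators of $U$ would contradict (i). In the remaining terms, $y$ has a coordinate vector in $\Q^r$ of size $O(n^{B+1})$. By the independence of $s$, we have $y\in\Bx(N)$ exactly when this vector is integral. In that case the product in \eqref{four} is $1+O(n^{B+1}/N)$. This proves \eqref{transfer}.

Next put
$$\psi_{a,q}=\E(\phi_a\mid\mathcal F_q)-\delta=\sum_{\xi\ne0,\ o(a)\mid q\xi}\widehat\phi(\xi)\,e\big(\xi(x(a)-t)\big).$$
This depends on $q$ only through $\gcd(q,o(a))$. Since $o(a)>n^{10\eta}$, we have $\sum_{a\in A_1}\E\psi_{a,q}^2\ll qn^{-10\eta}$.

Let $a\ne a'$. Averaging over $t$ and $x$ shows that $|\E\psi_{a,q}\psi_{a',q}|$ and $|\E\phi_a\phi_{a'}-\delta^2|$ are both at most
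$$\gamma(a,a'):=\delta^2\,\E\,\#\{0<|\xi|<Mn:\xi(a-a')\in D\Z^r\}\le\frac{\delta^2Mn^{6\eta}}{o(a-a')},$$
where we used \eqref{div}. By \eqref{light},
$$\sum_{a'}\frac1{o(a-a')}\le n^{1-12\eta}+n^{12\eta}n^{1-\Lambda\eta}\ll n^{1-12\eta}.$$
Hence $\sum_{a\ne a'}\gamma(a,a')\ll n^{-6\eta}$.

We draw two conclusions. First, let $\Delta$ be the sum of $\phi_a\phi_{a'}$ over distinct adjacent $a,a'\in A_1$. Then $\E\Delta=O(\varepsilon)$. Second, each $o(a)$ has $O(n^{\eta/2})$ divisors and $G^{r+2}\le n^\eta$, so
$$\E\sum_{q\le G}\sum_{h\ge1}q^r\Big|\sum_{a\in A_1,\ h\mid o(a)}\psi_{a,q}\Big|^2\ll n^{-9\eta/2}.$$
Call $\omega$ \emph{good} if the conditional expectation of this double sum is at most $n^{-4\eta}$. The probability that $\omega$ is good tends to $1$. For good $\omega$, on every atom,
\begin{equation}\label{flat}
\Big|\sum_{a\in A_1,\ h\mid o(a)}\psi_{a,q}\Big|\le n^{-2\eta}\qquad(q\le G,\ h\ge1).
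\end{equation}

\smallskip\noindent\emph{Step 7: conclusion.}
Fix a good $\omega$ and put $\lambda_i=\delta|A_i|$, so that $\lambda_1+\lambda_2\le\lambda$. Let $U\subset A_1$ with $|U|\le k$. Let $q_U$ be the least common multiple of the $o(a)$ with $a\in U$, so $\phi_U$ is $\mathcal F_{q_U}$-measurable. Let $\mathcal N(U)$ be the set of points of $A_1$ adjacent to no point of $U$. It is disjoint from $U$, because $o(a)>G$ on $A_1$, and it has size $|A_1|-O(\varepsilon n)$.

Whether $a$ lies in $\mathcal N(U)$ depends only on $q=\gcd(o(a),q_U)$. If it does, then $q\le G$ and $\psi_{a,q_U}=\psi_{a,q}$. We detect the condition $\gcd(o(a),q_U)=q$ by M\"obius inversion over the divisors of $q_U/q$. By the divisor bound, this writes $\sum_{a\in\mathcal N(U)}\psi_{a,q_U}$ as a signed sum of $O(n^\eta)$ sums of the form \eqref{flat}. Therefore
$$\sum_{a\in\mathcal N(U)}\E(\phi_U\phi_a\mid\omega)=(\lambda_1+O(\varepsilon))\,\E(\phi_U\mid\omega).$$
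Starting from $U=\emptyset$ and adding one point at a time, we obtain
$$\sum_{U}\E(\phi_U\mid\omega)=\frac{\lambda_1^j}{j!}+O(\varepsilon)\qquad(j\le k+1),$$
where $U$ runs over the $j$-element subsets of $A_1$ with no two points adjacent. A member of $\partial\G_1$ is either such a set with $j=k+1$, or has exactly one adjacent pair. In the second case we start the induction from that pair. This gives
$$\sum_{U\in\partial\G_1}\E(\phi_U\mid\omega)\le\kappa+O(\varepsilon)+(\lambda+1)^k\,\E(\Delta\mid\omega).$$

The sum $\sum_{j\le k}(-\lambda_i)^j/j!$ is within $\kappa$ of $e^{-\lambda_i}$. Also
$$\sum_{T\in\G_2}(-\delta)^{|T|}=\sum_{j\le k}\frac{(-\lambda_2)^j}{j!}+O(\varepsilon),\qquad\sum_{T\in\G_2}\delta^{|T|}\le e^\lambda.$$
Summing \eqref{transfer} over the $O(n^{2k+1})$ relevant pairs $(U,T)$, we find for good $\omega$ that
\begin{align*}
\E(P_1P_2\mid\omega)&\ge e^{-\lambda}-2\kappa-O(\varepsilon),\\
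\E(R_1I\mid\omega)&\le e^\lambda\kappa+O(\varepsilon)+e^\lambda(\lambda+1)^k\,\E(\Delta\mid\omega).
\end{align*}
Now integrate \eqref{pointwise} over good $\omega$, and use \eqref{R2} and $\E\Delta=O(\varepsilon)$. This yields
$$\P(S=\emptyset)\ge e^{-\lambda}-4e^\lambda\kappa-O(\varepsilon)\ge\tfrac9{10}e^{-\lambda}-O(\varepsilon).$$
For small $\varepsilon$ the right side of \eqref{goal} is positive, which completes the proof.
\end{proof}

The argument compares $k$-fold correlations with a model over $\Q$, and $k$ grows with $C$. This is why $p$ must exceed a large power of $|A|$. The analogous restriction is necessary in $\F_q^j$, if hyperplanes play the role of intervals: the union of the coordinate axes has fewer than $jq$ points and meets every affine hyperplane. A positive answer to Green's question for $|A|\sim\sqrt p$ would therefore have to distinguish $\F_p$ from $\F_q^2$.

\end{document}
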